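\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{The Spectral Gap of Spin Chains with Long-Range Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a spin chain whose ground state has long-range order on $n$ sites
has spectral gap $O(1/(n\log n))$, and that this order is attained with sites of bounded dimension.
We also show that neither a cat state nor $n$ nested Bell pairs are compatible with a gap of order $1/n$.
\end{abstract}

\section*{Introduction}

Consider a finite row of sites, each carrying a finite dimensional Hilbert space,
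and a Hamiltonian $H=\sum_x h_x$, where $h_x$ acts on the sites $x,x+1$ and $\|h_x\|\leq 1$.
We call this a \emph{chain} if the lowest eigenvalue of $H$ is simple.
The ground state is denoted by $\psi$, and the distance $\Delta$ between the two lowest eigenvalues is the \emph{gap}.
Expectations $\la\cdot\ra$ and variances are always taken in $\psi$.

An \emph{order parameter} is a sum $M=O_1+\cdots+O_n$ over $n$ consecutive sites,
where $O_x$ is a Hermitian operator on the site $x$ and $\|O_x\|\leq 1$.
A family of chains has \emph{long-range order} if $\Var(M)\geq \alpha n^2$ for a fixed $\alpha>0$.

\medskip

Long-range order forces the gap to close.
The variational argument of Horsch and von der Linden~\cite{HL} gives
$\Delta\cdot\Var(M)=O(n)$, and so $\Delta=O(1/n)$
(see also~\cite{KT} and~\cite{KAAV}). That argument applies to every lattice.

Whether $1/n$ can be reached in one dimension matters for the area law.
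The entanglement entropy of a chain with sites of bounded dimension is at most of order $1/\Delta$,
up to logarithms~\cite{AKLV}.
Anshu, Balasubramanian, Haferkamp, Harrow and Tan~\cite{ABHHT} used quantum expanders
to build chains with entropy $\Theta(n)$ and gap $\Theta(n^{-2})$, improving on~\cite{GH}.
They conjectured that the gap can be raised to $\Theta(1/n)$.
Their construction needs a clock which is correlated along the whole chain.
They proved the bound $O(1/n)$ for such clocks and for the cat state
$(|0\cdots0\ra+|1\cdots1\ra)/\sqrt2$, which leaves just enough room for the conjecture.

In this note we determine the largest gap which long-range order permits.
It is smaller than $1/n$.

\begin{theorem}
\label{upper}
There is an absolute constant $C$ such that for every chain with gap $\Delta\geq\delta$, where $0<\delta\leq\frac12$,
and every order parameter $M$ on $n$ sites,
$$
\Var(M)\leq \frac{C\,n}{\delta\log(1/\delta)}.
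$$
In particular, if $\Var(M)\geq\alpha n^2$ and $n$ is large in terms of $\alpha$, then
$\Delta\leq \frac{2C}{\alpha\, n\log n}$.
\end{theorem}

\begin{theorem}
\label{lower}
There exist $d\in\N$ and $c>0$ such that, for infinitely many $n$, some chain with $n$ sites of dimension $d$
has gap $\Delta\geq \frac{c}{n\log n}$ and an order parameter with $\Var(M)\geq n^2/4$.
\end{theorem}

Theorem~\ref{upper} assumes no symmetry, no translation invariance and no bound on the dimensions of the sites.

\medskip

Suppose now that some sites have a distinguished qubit as a tensor factor.
The \emph{fidelity} of $\psi$ with a state $\phi$ of these qubits is the expectation of the projection onto $\phi$.

\begin{theorem}
\label{cat}
Let $n$ be large. If $\psi$ has fidelity at least $3/4$ with the cat state on $n$ consecutive sites,
then $\Delta\leq \frac{C}{n\log n}$.

Conversely, for every $\ve>0$ there exist $d\in\N$ and $c>0$ such that, for infinitely many $n$,
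some chain with $n$ sites of dimension $d$ has fidelity at least $1-\ve$ with the cat state
and gap $\Delta\geq\frac{c}{n\log^2 n}$.
\end{theorem}

\begin{theorem}
\label{bell}
Suppose that a chain with $2n$ sites has fidelity at least $p>0$ with the product of the $n$ Bell pairs
$(|00\ra+|11\ra)/\sqrt2$ on the sites $x$ and $2n+1-x$.
If $n$ is large in terms of $p$, then $\Delta\leq \frac{C}{p\,n\sqrt{\log n}}$.
\end{theorem}

Thus the conjecture of~\cite{ABHHT} cannot be proved with a clock that has long-range order,
nor with a ground state that holds nested Bell pairs with constant fidelity.
We do not settle the conjecture itself, since entanglement can be stored in other ways.
For the cat state our two bounds differ by a factor $\log n$. We expect the construction to give the right order.

\medskip

The logarithm has the same origin as in the theorems which forbid the breaking of a continuous symmetry in one dimension,
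such as those of Coleman~\cite{Co} and of Pitaevskii and Stringari~\cite{PS}.
Every dyadic scale of length contributes to the fluctuations of $O_x$, and the total is bounded.
In those theorems the contribution of a scale is estimated by means of a conserved charge.
Here there is no charge, and we use the commutators of the order parameter with itself at different times.
We pass from commutators to correlations by a time integral,
as in the proofs of exponential clustering in~\cite{HK} and~\cite{NS}.

The examples are built on a ring of free fermions, whose use as a clock was suggested in~\cite{ABHHT}.
We attach gates to the moves of a height function, as in the space-time Hamiltonians of~\cite{BT} and~\cite{GTV}.
The gates compute the height divided by a large number $m$, using registers whose size does not depend on $m$.

\medskip

In \S\ref{sec:band} we turn the gap into a statement about the covariance matrix of the $O_x$,
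and in \S\ref{sec:upper} we deduce Theorem~\ref{upper} from it.
The upper bounds for cat states and Bell pairs follow in \S\ref{sec:states}.
In \S\ref{sec:ring} we construct the examples and estimate their gap,
and in \S\ref{sec:order} we examine their ground states.
Until \S\ref{sec:order} the letters $c$ and $C$ stand for positive absolute constants, which may change from line to line.

\section{A reformulation by band matrices}
\label{sec:band}

Fix a chain with $\Delta\geq\delta$ and an order parameter $M=\sum O_x$.
The covariance matrix
$$
\Gamma_{xy}=\la O_xO_y\ra-\la O_x\ra\la O_y\ra
$$
is real, symmetric and positive semidefinite. Its trace is at most $n$, and the sum of its entries is $\Var(M)$.
The following proposition is the only place in the proofs of the upper bounds where the Hamiltonian is used.

\begin{proposition}
\label{band}
For every $1\leq R\leq 1/\delta$ there is a real symmetric matrix $B$ such that
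$$
c\,\delta R\,\Gamma\leq B\leq 2\Gamma
$$
as quadratic forms, and $|B_{xy}|\leq Ce^{R/2-|x-y|}$ for $x\neq y$.
\end{proposition}

Write $A(t)=e^{itH}Ae^{-itH}$. The Lieb--Robinson bound~\cite{LR}, in the form given in~\cite{NOS},
provides an absolute constant $v\geq1$ such that
\begin{equation}
\label{eq:LR}
\|[O_x(t),O_y]\|\leq C\,(e^{v|t|}-1)\,e^{-|x-y|}\qquad (x\neq y).
\end{equation}
Put $\tau=R/2v$, and let $B$ be the symmetric part of the real matrix with entries
$$
\int_0^\tau \frac i2\,\la[O_x(t),O_y]\ra\,\Big(1-\frac t\tau\Big)\frac{dt}{t}.
$$
The integrals converge because all the commutators vanish at $t=0$.
Since $(e^{vt}-1)/t\leq ve^{vt}$, the bound on $|B_{xy}|$ follows from~(\ref{eq:LR}).

Now take $a\in\R^n$ and $A=\sum a_xO_x$.
Let $\mu$ be the spectral measure of $H-\la H\ra$ at the vector $(A-\la A\ra)\psi$.
It is supported in $[\delta,\infty)$ and its mass is $a^T\Gamma a$.
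We have $\frac i2\la[A(t),A]\ra=\int\sin(\omega t)\,d\mu(\omega)$, and therefore
$$
a^TBa=\int g(\omega\tau)\,d\mu(\omega),\qquad\mbox{where}\quad
g(s)=\int_0^1\sin(su)\,\frac{1-u}{u}\,du .
$$
Here $g(0)=0$ and $g'(s)=(1-\cos s)/s^2$.
So $g$ increases from $0$ to $\pi/2$, and $g(s)\geq s/3$ for $0\leq s\leq1$.
As $\delta\tau\leq1$, on the support of $\mu$ we have $\delta R/6v\leq g(\omega\tau)\leq 2$.
This proves the proposition.

\section{The upper bound via Fej\'er kernels}
\label{sec:upper}

We apply Proposition~\ref{band} to all dyadic values of $R$ and add up the results.

\begin{proposition}
\label{scales}
Let $R_0\geq1$, and let $J$ be the number of powers of $2$ in the interval $[R_0,1/\delta]$. Then
$$
\delta J\,\Var(M)\leq C\big(\tr\,\Gamma+ne^{-R_0/2}\big).
$$
\end{proposition}

For an integer $R\geq1$ consider the Fej\'er kernel
$$
F_R(k)=\sum_{|r|<R}\Big(1-\frac{|r|}R\Big)e^{ikr}=\frac{\sin^2(Rk/2)}{R\sin^2(k/2)},\qquad |k|\leq\pi,
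$$
and put
$$
\kappa_R=-2F_R+5F_{2R}-2F_{4R}=\sum_r b_re^{ikr}.
$$
The coefficients satisfy $b_r=1$ for $|r|\leq R$, $b_r=0$ for $|r|\geq4R$, and $|b_r|\leq1$ for all $r$.
Moreover $\kappa_R(0)=-2R+10R-8R=0$, so $|\kappa_R(k)|\leq\sum|b_rrk|\leq16R^2|k|$.
Together with $F_R(k)\leq\pi^2/(Rk^2)$ this gives
$$
\frac{|\kappa_R(k)|}R\leq C\min\big\{R|k|,\,(Rk)^{-2}\big\}.
$$
Summing two geometric series we obtain, for every $k$,
\begin{equation}
\label{eq:sum}
\sum_{R=1,2,4,\ldots}\frac{|\kappa_R(k)|}R\leq C .
\end{equation}

For a real symmetric matrix $X$ write $\widehat X(k)=\sum_{x,y}X_{xy}e^{ik(x-y)}$.
Let $R\leq1/\delta$ be a power of $2$ and let $B$ be the matrix from Proposition~\ref{band}.
Then $0\leq\widehat B\leq2\widehat\Gamma$.
Since $b_{x-y}=1$ for $|x-y|\leq R$, the decay of the entries of $B$ gives
\begin{align*}
c\,\delta R\,\Var(M)\leq\sum_{x,y}B_{xy}
&\leq\sum_{x,y}b_{x-y}B_{xy}+Cne^{-R/2}\\
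&=\frac1{2\pi}\int_{-\pi}^{\pi}\kappa_R(k)\widehat B(k)\,dk+Cne^{-R/2}\\
&\leq\frac1{\pi}\int_{-\pi}^{\pi}|\kappa_R(k)|\,\widehat\Gamma(k)\,dk+Cne^{-R/2}.
\end{align*}
Divide by $R$ and sum over the $J$ powers of $2$ in $[R_0,1/\delta]$.
By~(\ref{eq:sum}) and the identity $\frac1{2\pi}\int\widehat\Gamma=\tr\,\Gamma$, we get Proposition~\ref{scales}.

\medskip

To prove Theorem~\ref{upper} take $R_0=1$. Then $J\geq\log_2(1/\delta)$ and $\tr\,\Gamma\leq n$,
which gives the first assertion.
If $\Var(M)\geq\alpha n^2$, apply it with $\delta=\min\{\Delta,\frac12\}$ to get
$\delta\log(1/\delta)\leq C/(\alpha n)$.
Hence $\delta\leq C/(\alpha n\log2)$.
For large $n$ this implies $\delta=\Delta$ and $\log(1/\delta)\geq\frac12\log n$,
and the second assertion follows.

\section{Cat states and Bell pairs}
\label{sec:states}

Let $Z_x$ be the Pauli matrix $\mathrm{diag}(1,-1)$ on the distinguished qubit of the site $x$.

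Suppose that $\psi$ has fidelity at least $3/4$ with the cat state,
and let $p_\pm$ be the probabilities that $M=\sum Z_x$ equals $\pm n$.
The fidelity is at most $\frac12(\sqrt{p_+}+\sqrt{p_-})^2$,
so $p_\pm\geq(\sqrt{3/2}-1)^2>\frac1{20}$.
Therefore $\Var(M)\geq n^2/10$, and the first part of Theorem~\ref{cat} follows from Theorem~\ref{upper}.

\medskip

Nested Bell pairs have no long-range order of their own.
However, a large gap forces each pair to be broken with noticeable probability,
while with probability $p$ none of them is broken.
So the number of broken pairs can serve as an order parameter.

Put $\delta=\min\{\Delta,1/n\}$. We may assume that $\delta\geq1/(n\log n)$,
as otherwise Theorem~\ref{bell} holds trivially.
For $x\leq n/2$ let $x'=2n+1-x$, and consider the projection $Q_x=\frac12(1-Z_xZ_{x'})$.
Apply Proposition~\ref{band} to the order parameter $Z_1+\cdots+Z_{2n}$ with $R=n$.
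Since $|x-x'|>n$ and $B_{x'x'}\geq0$, we have
$$
8\la Q_x\ra\geq2\Var(Z_x-Z_{x'})\geq B_{xx}+B_{x'x'}-2B_{xx'}\geq c\,\delta n\Var(Z_x)-Ce^{-n/2}.
$$
Each value of $Z_x$ has probability at least $p/2$, so $\Var(Z_x)\geq p$.
Thus, for large $n$, the operator $Q=\sum_{x\leq n/2}Q_x$ has expectation
\begin{equation}
\label{eq:broken}
W=\la Q\ra\geq c\,p\,\delta n^2\geq1 .
\end{equation}
On the other hand $Q=0$ with probability at least $p$, and so $\Var(Q)\geq pW^2$.

Now fold the chain, merging each site $x\leq n$ with the site $2n+1-x$.
Then $H/3$ is a chain with gap at least $\delta/3$, and $Q$ is an order parameter for it,
whose covariance matrix has trace at most $W$.
Proposition~\ref{scales} with $R_0=\sqrt n$ has $J\geq c\log n$, and it gives
$$
p\,W^2\,\delta\log n\leq C\big(W+ne^{-\sqrt n/2}\big)\leq 2CW .
$$
Combining this with~(\ref{eq:broken}) we find $(p\,\delta n)^2\log n\leq C$.
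For large $n$ this forces $\delta<1/n$, so $\delta=\Delta$, and Theorem~\ref{bell} is proved.

\section{Examples via free fermions}
\label{sec:ring}

Fix an integer $m\geq2$, a multiple $q\geq8$ of $4$, and a multiple $L$ of $4m$.
We work on the cycle $\Z/L$, which will be folded into a chain in \S\ref{sec:order}.

A \emph{configuration} consists of a sign $\eta_x=\pm1$ on every edge $(x,x+1)$
and an element $s_x\in\Z/q$ at every vertex $x$.
If $(\eta_{x-1},\eta_x)=(-1,+1)$, the \emph{move} at $x$ exchanges these two signs and replaces $s_x$ by
$$
s_{x-1}+s_{x+1}-s_x .
$$
Notice that it also exchanges the differences $s_x-s_{x-1}$ and $s_{x+1}-s_x$.
On the Hilbert space with the configurations as an orthonormal basis,
let $T_x$ perform this move, and give $0$ when the move is not available. Put
$$
H_0=-\sum_x(T_x+T_x^*),\qquad H=H_0+P,
$$
where the diagonal operator $P$ counts the violations of the following local rules:
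\begin{enumerate}
\item[(a)] $s_{x+1}-s_x\in\{0,\eta_x\}$ for every $x$;
\item[(b)] $s_{im}\equiv i \pmod 2$ for every $i$;
\item[(c)] if $im\leq x<(i+1)m$ and $s_{x+1}\neq s_x$, then $s_x\equiv i\pmod 2$.
\end{enumerate}
The rules imply that $s$ changes along exactly one edge of each \emph{block} $[im,(i+1)m]$.

\begin{proposition}
\label{gap}
The lowest eigenvalue of $H$ is simple, and the gap of $H$ is at least $c/(q^2m^2L)$.
\end{proposition}

Without the registers $s_x$, the operator $H_0$ is the $XX$ model, whose particles are the plus signs.
Let $H_{XX}(\theta)$ be this model with each hop to the right or left multiplied by $e^{\pm i\theta/L}$,
where $|\theta|\leq\pi$.
It is solved by the Jordan--Wigner transformation~\cite{LSM}.
Its eigenvalues with $N$ particles are the sums $-2\sum\cos(k+\theta/L)$
over $N$ distinct momenta $k\in\frac{2\pi}L(\Z+\frac{N+1}2)$ modulo $2\pi$.
The least of them is
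$$
-2\cos(\theta/L)\,\frac{\sin(\pi N/L)}{\sin(\pi/L)}.
$$
Writing $E_0=-2/\sin(\pi/L)$, we read off three facts:
\begin{enumerate}
\item
\label{filling}
If $N\neq L/2$, all eigenvalues of $H_{XX}(0)$ are at least $E_0+c/L$.
\item
\label{twist}
If $N=L/2$, all eigenvalues of $H_{XX}(\theta)$ are at least $E_0+c\,\theta^2/L$.
\item
\label{sea}
If $N=L/2$, then $E_0$ is a simple eigenvalue of $H_{XX}(0)$, with a positive unit eigenvector $\Phi$,
and the next eigenvalue is $E_0+4\sin(\pi/L)$.
\end{enumerate}

\medskip

Call a configuration \emph{balanced} if $\sum\eta_x=0$.
In this case $\eta_x=h(x+1)-h(x)$ for a \emph{height function} $h:\Z/L\to\Z$ with $h(x)\equiv x\pmod2$,
which is unique up to an even constant. A move raises a local minimum of $h$ by $2$.

Consider functions $u$, with values in $\Z/q$, on the points $(x,t)\in\Z/L\times\Z$ with $t\equiv x\pmod 2$,
which satisfy the wave equation
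\begin{equation}
\label{eq:wave}
u(x,t+2)+u(x,t)=u(x-1,t+1)+u(x+1,t+1).
\end{equation}
Given $h$ and $s$, there is a unique solution with $u(x,h(x))=s_x$.
Indeed, the equations with $t\geq h(x)$ define $u$ recursively above the graph of $h$,
and the remaining ones define it below.
We denote the configuration by $[h,u]$. The moves change $h$ and keep $u$.
Let $S$ be the permutation $[h,u]\mapsto[h+2,u]$ of the balanced configurations.

Any two height functions are joined by moves and their inverses.
So for a fixed $u$ the configurations $[h,u]$ form one connected class.
Since $S$ has finite order, $u$ is periodic in $t$, say with least period $2\ell$.
By uniqueness, the class is the set of height functions modulo adding $2\ell$.
The functions on it split into eigenspaces of $S$, one for each $\theta\in\frac{2\pi}\ell\Z$ modulo $2\pi$.
Such an eigenspace consists of the functions
$$
F(h)=\exp\Big(\frac{i\theta}{2L}\sum_xh(x)\Big)f(\eta),
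$$
and $H_0$ acts on $f$ as $H_{XX}(\pm\theta)$.
By fact~\ref{twist}, every vector $F$ supported on balanced configurations satisfies
\begin{equation}
\label{eq:shift}
\la F,(H_0-E_0)F\ra\geq\frac cL\,\|F-SF\|^2 .
\end{equation}

\medskip

The rules are designed to select the solution
$$
\sigma(x,t)=\Big\lfloor\frac{t+x}{2m}\Big\rfloor+\Big\lfloor\frac{t-x}{2m}\Big\rfloor ,
$$
reduced modulo $q$. It has period $2m$ in $x$, and
\begin{equation}
\label{eq:sigma}
\sigma(x,t+2m)=\sigma(x,t)+2,\qquad \frac tm-2<\sigma(x,t)\leq\frac tm .
\end{equation}
Call the configurations $[h,\sigma]$ \emph{legal}.
They obey the rules. Along an edge with sign $+1$ the first term of $\sigma$ grows by $0$ or $1$ and the second stays fixed.
Along an edge with sign $-1$ the second term drops by $0$ or $1$ and the first stays fixed. This gives (a).
At $x=im$ the first term exceeds the second by $i$, which gives (b).
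Their difference grows by one at each change of $s$, so each block contains exactly one change, which gives (c).

The rules do not characterize the legal configurations, but they do so in combination with $S$:

\begin{proposition}
\label{rigid}
If $\omega$ is balanced and $\omega,S\omega,\ldots,S^m\omega$ obey the rules, then $\omega$ is legal.
\end{proposition}

Let $h$ be a height function of $\omega$. For each $i$ there is an even number $a_i$ such that
\begin{equation}
\label{eq:phase}
s_x=\sigma(x,h(x)+a_i) \quad\mbox{in $\Z/q$, for } im\leq x\leq(i+1)m .
\end{equation}
To see this, let $(x,x+1)$ be the edge of the block along which $s$ changes.
Choose $a_i$ so that $2m$ divides $h(x)+a_i+x+2$ if $\eta_x=1$, or divides $h(x)+a_i-x$ if $\eta_x=-1$.
Then both sides of~(\ref{eq:phase}) have the same increments in the block.
By (b) they differ by an even constant, which we remove by adding a multiple of $2m$ to $a_i$.

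The map $S$ is carried out by making one move at every vertex, in increasing order of height.
We claim that~(\ref{eq:phase}) survives, with the same numbers $a_i$, all the moves which lead from $\omega$ to $S^m\omega$.
For a move in the interior of a block this is clear from~(\ref{eq:wave}).
Consider a move at a common endpoint $y$ of two blocks.
Moves preserve (a), so just before it both numbers $s_{y\pm1}-s_y$ lie in $\{0,1\}$, and the move adds their sum to $s_y$.
The vertex $y$ moves only once in each application of $S$, so by (b) this sum is even.
The two numbers are therefore equal, and the new value of $s_y$ is
$$
2s_{y-1}-s_y=2s_{y+1}-s_y .
$$
Thus it can be computed inside either of the two blocks.
The same formulas hold for legal configurations, and the claim follows.

At $y=(i+1)m$ we conclude that $\sigma(y,t+a_i)=\sigma(y,t+a_{i+1})$ in $\Z/q$ for $t=h(y),h(y)+2,\ldots,h(y)+2m$.
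By~(\ref{eq:sigma}) this holds for all $t\equiv y \pmod 2$.
The function $\sigma(y,t)=2\lfloor(t-y)/2m\rfloor+i+1$, taken modulo $q$, has least period $mq$ in $t$.
Hence all the $a_i$ are congruent modulo $mq$, and $\omega=[h+a_0,\sigma]$.
This proves Proposition~\ref{rigid}.

\medskip

We can now prove Proposition~\ref{gap}. The space is a sum of three $H$-invariant subspaces.

First let $F$ be supported on configurations which are not balanced, and let $f(\eta)$ be the $\ell^2$-norm of $F(\eta,\cdot)$.
A move permutes the possible values of $s$, so the Cauchy--Schwarz inequality gives
$\la F,H_0F\ra\geq\la f,H_{XX}(0)f\ra$.
By fact~\ref{filling}, $H\geq E_0+c/L$ on this subspace.

Next let $F$ be supported on configurations which are balanced but not legal.
For each such $\omega$ Proposition~\ref{rigid} gives $0\leq j\leq m$ for which $S^j\omega$ violates a rule, and
$$
|F(\omega)|^2\leq2|F(S^j\omega)|^2+2m\sum_{i=0}^{m-1}|F(S^{i+1}\omega)-F(S^i\omega)|^2 .
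$$
Summing over $\omega$ and using~(\ref{eq:shift}), we get
$$
\|F\|^2\leq2(m+1)\la F,PF\ra+2m^2\|F-SF\|^2\leq Cm^2L\,\la F,(H-E_0)F\ra .
$$

Finally, the legal configurations form a single class, on which $P=0$ and $2\ell$ divides $mq$.
Every nonzero $\theta$ which occurs there satisfies $|\theta|\geq4\pi/(mq)$.
By facts~\ref{twist} and~\ref{sea}, $E_0$ is a simple eigenvalue on this subspace,
and all the others are at least $E_0+c/(q^2m^2L)$.
This completes the proof.

\section{The ground state}
\label{sec:order}

By the last step, the ground state $\psi$ of $H$ is proportional to $\sum\Phi(\eta)\,|[h,\sigma]\ra$,
summed over the height functions modulo $mq$.
So the signs are distributed according to $\Phi^2$, and $h(0)$ is an independent uniform even residue modulo $mq$.

Since $\Phi$ is a Slater determinant, the plus signs form a determinantal process of density $\frac12$.
Its kernel is a projection whose entries at cyclic distance $r\geq1$ have absolute value at most
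$1/(L\sin(\pi r/L))\leq1/2r$.
Let $N_I$ be the number of plus signs in an arc $I$.
Its variance is the sum of the squared moduli of the entries between $I$ and its complement.
At most $2r$ of these entries are at distance $r$, so
$$
\Var(N_I)\leq\sum_{r=1}^{L/2}\frac1{2r}\leq\log L .
$$
Moreover, as for every determinantal process with a Hermitian kernel,
$N_I$ is distributed as a sum of independent Bernoulli variables~\cite[Theorem~7]{HKPV}.
If $I$ is the arc from $x$ to $y$, then $h(y)-h(x)=2(N_I-\la N_I\ra)$.
By~(\ref{eq:sigma}), the difference $s_y-s_x$ is represented by an integer $D_{xy}$ with
\begin{equation}
\label{eq:diff}
|D_{xy}|<2+\frac{2\,|N_I-\la N_I\ra|}m .
\end{equation}

To obtain a chain, put $n=L/4$ and let the site $j$, for $0\leq j<n$, consist of the vertices
$2j$, $2j+1$, $L-2-2j$ and $L-1-2j$, each with its variables $s_x$ and $\eta_x$.
The sites have dimension $d=(2q)^4$, and any three consecutive vertices lie within two adjacent sites.
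So $H$, divided by an absolute constant, is a chain. It remains to choose $m$ and $q$.

\medskip

For Theorem~\ref{lower} take $q=64$, let $m$ be large, and let $L$ be the largest multiple of $4m$ with $\log L\leq m^2$.
Then $m^2\leq2\log L$, and by Proposition~\ref{gap} the gap is at least $c/(n\log n)$.

Put $A_x=\cos(2\pi s_x/q)$.
The distribution of $s_x$ is invariant under adding $2$, so $\la A_x\ra=0$ and $\la A_x^2\ra=\frac12$.
By~(\ref{eq:diff}) the root mean square of $D_{xy}$ is at most $4$. Hence for all $x$ and $y$
$$
\la A_xA_y\ra=\frac12-\frac12\la(A_x-A_y)^2\ra\geq\frac12-\frac12\Big(\frac{8\pi}{q}\Big)^2\geq\frac14 .
$$
Let $O_j$ be the average of $A_x$ over the four vertices of the site $j$.
Then $\Var(\sum O_j)\geq n^2/4$, and Theorem~\ref{lower} is proved.

\medskip

For the second part of Theorem~\ref{cat} fix $q\geq16/\ve$, let $m$ be large,
and let $L$ be the largest multiple of $4m$ with $12\log L\leq m$.
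Now the gap is at least $c/(n\log^2n)$, where $c$ depends on $\ve$.
Bernstein's inequality shows that $|N_I-\la N_I\ra|\geq6\log L$ with probability at most $2L^{-6}$.
So by~(\ref{eq:diff}), with probability at least $1-2L^{-5}$ we have $|D_{0x}|\leq2$ for all $x$.

Write $s_x=\frac q2\beta_x+r_x$, with $\beta_x\in\{0,1\}$ and $0\leq r_x<q/2$, and regard $\beta_x$ as a qubit.
The number $r_0$ is uniform among the $q/4$ even values.
Unless it equals $0$ or $q/2-2$, the bounds $|D_{0x}|\leq2$ force all the $\beta_x$ to be equal.
Thus they are all equal with probability at least $1-8/q-2L^{-5}\geq1-\ve$.

Adding $mq/2$ to $h$ preserves $\psi$, flips every $\beta_x$ and changes no other variable.
So the component of $\psi$ on which the $\beta_x$ agree is the tensor product of a cat state on these qubits
with a vector in the remaining variables.
A unitary change of basis inside each site, taking $|0000\ra$ and $|1111\ra$ to $|0\ra|000\ra$ and $|1\ra|000\ra$,
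leaves one qubit of the cat state at each site.
The fidelity is then at least $1-\ve$, and Theorem~\ref{cat} is proved.

\end{document}
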